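\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On almost K\"ahler manifolds satisfying the third Gray condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local structure of almost K\"ahler manifolds with $J$-invariant curvature tensor in every dimension, up to a factor with parallel torsion. The models are vector bundles over families of K\"ahler manifolds, governed by an equation of Hitchin type. In dimension six we solve the equations and find a new family. We also show that the K\"ahler nullity of such a manifold need not be integrable, even in the compact case.
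\end{abstract}

\maketitle

\section{Introduction}
Let $(M^{2n},g,J,\omega)$ be an almost K\"ahler manifold, so that $\omega$ is a symplectic form, $J$ is an almost complex structure and $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. If $J$ is integrable, then it is parallel for the Levi-Civita connection $\na^g$ and commutes with the curvature $R^g$. Gray \cite{Gr} proposed to sort the non-integrable structures by how much of this symmetry survives, using three successively weaker identities:
\begin{align*}
(G_1)\quad & R^g_{XYZW}=R^g_{XYJZJW}\,;\\
(G_2)\quad & R^g_{XYZW}-R^g_{JXJYZW}=R^g_{JXYJZW}+R^g_{JXYZJW}\,;\\
(G_3)\quad & R^g_{XYZW}=R^g_{JXJYJZJW}\,.
\end{align*}
They define classes $\AK_1\subseteq\AK_2\subseteq\AK_3$ of almost K\"ahler manifolds. The first contains only K\"ahler manifolds \cite{Go}. The other two have compact non-K\"ahler members, such as the twistor spaces of \cite{DM}, \cite{AGI}.

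In dimension 4 the class $\AK_3$ is understood. Following Armstrong's treatment of the Einstein case \cite{Arm}, Apostolov, Armstrong and Dr\u{a}ghici \cite{AAD1}, \cite{AAD2} proved that every non-K\"ahler example is locally an $\mathbb R^2$-bundle over a Riemann surface, built from a holomorphic function with values in a half-plane. Their main step concerns the {\it K\"ahler nullity} $\{X:\na^g_XJ=0\}$. They show that changing the sign of $J$ on its orthogonal complement gives a K\"ahler structure. In particular, the nullity is integrable.

In higher dimensions the closest work is that of Nagy. It is phrased in terms of the torsion of the canonical Hermitian connection. He showed that in the class $\AK_2$ the nullity is integrable and the torsion is parallel \cite{Na1}, \cite{Na2}. For $\AK_3$ he proved a splitting theorem \cite{Na3}: on a dense open set, the manifold is locally the product of a {\it strict} factor, with parallel torsion and zero nullity, and a {\it special} factor, whose torsion vanishes on the orthogonal complement of the nullity. Every 4-dimensional example is special. The structure of the special factor was left open, and we know of no later work that determines it.

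We determine it here. Section 2 collects the curvature identities that we need. Section 3 gives a short proof of Nagy's splitting, for completeness. The main work is in Section 4, where the differential Bianchi identity is used to show that the leaves orthogonal to the nullity are flat and to restrict the way they twist. In Section 5 we integrate the resulting structure equations. Section 6 treats dimension six explicitly and gives compact examples.

\vspace{0.2cm}
\noindent
The models depend on the following data. Components refer to unitary frames, and repeated indices are summed.

\vspace{0.1cm}
-- A complex manifold $B$ with local coordinates $b^j$, a Hermitian holomorphic vector bundle $\cV\to B$ with Chern connection $\na$, and a form $S\in\Omega^{1,0}(B,S^2\cV^*)$ with $d^\na S=0$. We put $(Dz)^a=(\na z)^a+\bar S_{ac}\bar z^c$. This real connection on $\cV$ preserves $\Omega(z,w)=-2\,{\rm Im}\ip zw$ and has curvature $F^D=F^\na+\bar S\wedge S$.

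-- A submersion $p:Q\to B$ with complex fibres, and a closed real 2-form $\sigma$ on $Q$ which is K\"ahler on each fibre. We write $\sigma=i\varphi^\alpha\wedge\bar\varphi^\alpha+\sigma_h$. Here $\varphi^\alpha$ is a unitary coframe of the fibres, dual to a frame $e_\alpha$ and extended by zero on the $\sigma$-orthogonal complement of the fibres. The form $\sigma_h$ is horizontal, that is, it annihilates vertical vectors.

-- A horizontal 1-form $A$ on $Q$ with values in $p^*\cV$.

\vspace{0.1cm}
\noindent We require that:
\begin{enumerate}
\item[(M1)] $d^DA=\varphi^\alpha\wedge\eta_\alpha$, where the $\eta_\alpha$ are sections of $p^*(\Lambda^{1,0}B\otimes\cV)$;
\item[(M2)] $F^Dz=\eta_\alpha\wedge\ip z{\eta_\alpha}$ for all $z\in\cV$;
\item[(M3)] $d\varphi^\alpha$ has no terms in $\bar\varphi^\beta\wedge d\bar b^j$, and for $z\in\cV_b$, $X\in T^{1,0}_bB$ the vector field $\ip z{\eta_\alpha(X)}e_\alpha$ on $p^{-1}(b)$ is holomorphic;
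\item[(M4)] $\omega_h=\sigma_h-iA^a\wedge\bar A^a$ is a positive $(1,1)$-form in the $db^j$, $d\bar b^j$.
\end{enumerate}
On the total space of $p^*\cV$, with tautological section $z$, set
\begin{equation}\label{model}
\theta=Dz+A,\qquad \vartheta^\alpha=\varphi^\alpha-\ip z{\eta_\alpha},\qquad
\omega=\sigma+d\big(\Omega(z,\tfrac12Dz+A)\big).
\end{equation}
Let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by $\theta^a,\vartheta^\alpha,db^j$. We denote the result by $M(Q,\cV,S,A)$.

\begin{theorem}\label{main}
Each $M(Q,\cV,S,A)$ is a special $\AK_3$-manifold. Conversely, in any $\AK_3$-manifold, every point of a dense open set has a neighbourhood isomorphic to the product of a strict almost K\"ahler manifold with parallel torsion and an open subset of some $M(Q,\cV,S,A)$. Either factor may be a point.
\end{theorem}

The forms $\eta_\alpha$ have no counterpart in dimension 4 or in the class $\AK_2$, and they lead to a new phenomenon.

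\begin{theorem}\label{nullity}
There are $\AK_3$-manifolds of dimension $6$, and compact $\AK_3$-manifolds of every even dimension at least $8$, whose K\"ahler nullity has constant rank and is not integrable.
\end{theorem}

\noindent
When $\eta=0$, condition (M2) is Hitchin's equation \cite{Hi} for a variation of Hodge structure of weight one. The formula for $\omega$ is an instance of minimal coupling \cite{GLS}. In general (M1)--(M3) are differential equations, and we solve them explicitly only when $\eta=0$ or $n\le3$. We do not analyse the strict factor further; see \cite{Na1}, \cite{MN} for manifolds with parallel torsion.

\section{Preliminaries}
Tensors are extended complex linearly. We write $E=T^{1,0}M$, use $X,Y,Z,W$ for sections of $E$, and put $\ip XY=g(X,\bar Y)$. The orthogonal complement of $U'$ in $U$ is denoted $U\ominus U'$. The facts in this section are complex versions of results in \cite{Na2}, \cite{Na3}.

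\subsection{The canonical connection and the condition $(G_3)$.}
Let $\na=\na^g-\frac12J(\na^gJ)$ be the canonical Hermitian connection \cite{Ga}, with torsion $\tau$ and curvature $R(\cdot,\cdot)=[\na_\cdot,\na_\cdot]-\na_{[\cdot,\cdot]}$. As $d\omega=0$, we have $\tau(X,\bar Y)=0$, $\tau(X,Y)=-[X,Y]^{0,1}$ and $\na^g_{\bar X}Y=\na_{\bar X}Y$. Moreover, the tensor
$$T(X,Y,Z)=g(X,\tau(Y,Z))=g(\na^g_XY,Z)$$
satisfies
\begin{equation}\label{cyc}
T(X,Y,Z)+T(Y,Z,X)+T(Z,X,Y)=0 .
\end{equation}
For a $(1,0)$-form $\gamma$,
\begin{equation}\label{dgamma}
d\gamma(\bar X,\bar Y)=\gamma(\tau(\bar X,\bar Y)),\qquad d\gamma(\bar X,Y)=(\na_{\bar X}\gamma)(Y).
\end{equation}
Condition $(G_3)$ says that $g(R^g(\bar X,Y)Z,W)=0$. This expression equals $(\na_{\bar X}T)(Y,Z,W)$, so
\begin{equation}\label{G3}
(G_3)\iff \na_{\bar X}T=0\ \mbox{ for all }X\in E .
\end{equation}
Assume this from now on. Separate types in the two Bianchi identities for a connection with torsion \cite[Chapter III, Theorem 5.3]{KN}. With $\mathfrak S$ denoting the cyclic sum, we obtain $R(X,Y)=0$ and
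\begin{gather}
R(Y,\bar Z)X-R(X,\bar Z)Y=\tau(\tau(X,Y),\bar Z),\label{B1}\\
\mathfrak S\,(\na_X\tau)(Y,Z)=0,\label{B0}\\
\mathfrak S\,R(X,\tau(Y,Z))=0.\label{B2}
\end{gather}
Since $\na$ is metric, the adjoint of $R(X,\bar Y)$ on $E$ is $R(Y,\bar X)$.

\subsection{The K\"ahler nullity.}
The $(1,0)$-part of the nullity is $H=\{X:T(X,\cdot,\cdot)=0\}$. Its complement $V=E\ominus H$ is spanned by $\tau(\bar E,\bar E)$. We always work on the dense open set where the ranks of the subbundles under discussion are locally constant. The letters $u,v,w$ denote vectors in $V$. The letters $x,y$, and also $z$ until the end of Section 4, denote vectors in $H$. By (\ref{cyc}), $\tau(H,H)=0$, and
$$S_x(v,w)=T(v,w,x)$$
is symmetric in $v,w$.

The Ricci identity applied to (\ref{G3}) gives $\na_{\tau(\bar X,\bar Y)}T=0$. Thus
\begin{equation}\label{vT}
\na_vT=\na_{\bar v}T=0 .
\end{equation}
It follows that $H$ is preserved by $\na_{\bar X}$ and $\na_v$, and that $V$ is preserved by $\na_X$ and $\na_{\bar v}$. Hence $V\oplus\bar V$ is integrable, and its leaves are almost K\"ahler with canonical connection $\na$ and parallel torsion. Also, $R(v,\bar w)$ preserves $V$ and $H$ and annihilates $T$.

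The splitting $E=V\oplus H$ is parallel if and only if the tensor
$$\eta(X,y)=(\na_Xy)_V$$
vanishes. We have $\eta(v,\cdot)=0$ and $(\na_{\bar x}v)_H=-\eta_x^*v$, where $\eta_x^*:V\to H$ is the adjoint of $\eta(x,\cdot)$.

\begin{lemma}\label{curv}
On an $\AK_3$-manifold the following hold:

(a) $\ip{R(X,\bar Y)y}Z$ is symmetric in $Y,Z$;

(b) $\ip{R(X,\bar Y)y}w=-\ip{\na_{\bar Y}(\eta(X,y))-\eta(\na_{\bar Y}X,y)-\eta(X,\na_{\bar Y}y)}w$;

(c) $\ip{R(v,\bar w)y}x=\ip{R(v,\bar x)y}w=-\ip{\eta(\eta_x^*v,y)}w$.
\end{lemma}
\begin{proof}
The right side of (\ref{B1}) lies in $V$, so $\ip{R(Y,\bar X)Z}y$ is symmetric in $Y,Z$. Taking adjoints gives (a). Part (b) is the $V$-component of the definition of $R(X,\bar Y)y$, with $[X,\bar Y]=\na_X\bar Y-\na_{\bar Y}X$. Part (c) follows from (a) and from (b) with $X=v$.
\end{proof}

\section{A local splitting of $\AK_3$-manifolds}
Let $V_0$ be the span of $\tau(\bar V,\bar V)$, and let
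$$V_1=V\ominus V_0=\{v:T(v,V,V)=0\}.$$
The manifold is special when $V_0=0$. By (\ref{B0}) and (\ref{vT}),
\begin{equation}\label{xtau}
(\na_x\tau)(v,w)=0 .
\end{equation}
Pairing this with $y$ gives $T(\eta(x,y),v,w)=0$, so $\eta$ takes values in $V_1$.

\begin{lemma}\label{deriv}
Fix $x\in H$ and define $G_u:V\to V$ by $G_uv=\tau(\tau(v,x),\bar u)$.

(a) If $u$ is orthogonal to the values of $\eta$, then for $v_1,v_2,v_3\in V$,
\begin{equation}\label{der}
T(G_uv_1,v_2,v_3)+T(v_1,G_uv_2,v_3)+T(v_1,v_2,G_uv_3)=0 .
\end{equation}

(b) If $U\subset V$ is a subspace orthogonal to the values of $\eta$ and $\tau(U,V\ominus U)=0$, then $G_u=0$ for all $u\in U$.
\end{lemma}
\begin{proof}
Differentiating (\ref{xtau}) along $\bar u$ and using (\ref{G3}), we see that $R(x,\bar u)\cdot T$ vanishes on $V\times V\times V$. By (\ref{B1}), $R(x,\bar u)v=R(v,\bar u)x+G_uv$. The first term is zero by Lemma \ref{curv}(c), and (a) follows.

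For (b), take a basis $e_a$ of $V$ adapted to $U$ and write $S_{ac}=S_x(e_a,e_c)$. Then $G_{e_l}e_a=S_{fa}\bar T_{bfl}e_b$. Evaluate (\ref{der}) for $u=e_l\in U$ on $(e_a,e_c,e_l)$, multiply by $\bar S_{ac}$, and sum over $a,c$ and $e_l\in U$.

The first term gives $\sum_l|G_{e_l}|^2$. The third gives zero, since $S_{fl}\bar T_{bfl}$ is summed over $e_f,e_l\in U$. The second is $S_{fc}\bar T_{bfl}T_{abl}\bar S_{ac}$, where only $e_b,e_l\in U$ contribute. Skew-symmetrize in $b,l$ and use $T_{bfl}-T_{lfb}=T_{fbl}$, which follows from (\ref{cyc}). The second term becomes $\frac12\sum_{c,b,l}|S_{fc}\bar T_{fbl}|^2\ge0$. Hence every $G_{e_l}$ vanishes.
\end{proof}

\begin{prop}[\cite{Na3}]\label{split}
On a dense open set, an $\AK_3$-manifold is locally the product of a strict almost K\"ahler manifold with parallel torsion and a special $\AK_3$-manifold.
\end{prop}
\begin{proof}
A leaf of $V$ is an $\AK_3$-manifold with parallel nullity $V_1$. Apply Lemma \ref{deriv}(b) to the leaf, with the subspace $V_0$. If $U'\subset V_0$ is the span of $\tau(\bar V_0,\bar V_1)$, we get $\tau(U',V_0)=0$, and then $T(U',V_0,V_0)=0$ by (\ref{cyc}).

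Let $U=V_0\ominus U'$. For $f\in V_1$, the form $S'_f=T(\cdot,\cdot,f)$ on $V_0$ is symmetric and has $U$ in its kernel. Also $\tau(V_1,V_1)=0$. Therefore
$$\tau(U,V\ominus U)=0,\qquad U={\rm span}\,\tau(\bar U,\bar U),\qquad U'={\rm span}\,\tau(\bar U',\bar V_1).$$
Let $V_S$ be the span of $\tau(\bar V,\bar H)$. Lemma \ref{deriv}(b), now applied to $M$ and $U$, gives $\tau(V_S,U)=0$. By (\ref{cyc}), $T(V_S,U,U)=0$. Thus $V_S\perp U$, that is, $S_x(U,\cdot)=0$ for all $x$.

We claim that $U'=0$. Fix $x$ and let $u\in U'$, so that $G_u$ takes values in $U'$. For $v_1,v_3\in V_1$ and $v_2\in U'$, relation (\ref{der}) reads $T(G_uv_1,v_2,v_3)=0$. Hence $G_u=0$ on $V_1$. Let $a,b,c,d$ index a basis of $U'$, let $f$ run over a basis of $V_1$, and put
$$m_{abd}=\sum_fS_x(f,e_a)\,\overline{S'_f(e_b,e_d)} .$$
This is symmetric in $b,d$, and $G_{e_c}e_a=-m_{adc}e_d$. On $(e_a,e_b,f)$, relation (\ref{der}) becomes
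$$m_{adc}S'_f(e_d,e_b)+m_{bdc}S'_f(e_a,e_d)=0 .$$
Set $c=b$, multiply by $\overline{S_x(f,e_a)}$ and sum. The result is $|m|^2+\sum_d|m_{aad}|^2=0$. So $G_u=0$ for all $u\in U'$ and all $x$, which means that $\tau(V_S,U')=0$. Since $V=V_0+V_S$ and $\tau(V_0,U')=0$, we get $\tau(V_1,U')=0$. The claim follows.

Thus $T$ is the sum of a tensor on $V_0$ and a tensor on $V_1\oplus H$. For sections $v,w$ of $V_0$ and any direction $\xi$, we have $(\na_\xi\tau)(v,w)=0$ by (\ref{G3}), (\ref{vT}) and (\ref{xtau}). Hence $\na_\xi(\tau(v,w))\in\tau(E,V_0)\subset\bar V_0$. Since $\tau(V_0,V_0)$ spans $\bar V_0$, the bundle $V_0$ and the restriction of $T$ to it are $\na$-parallel. As $T$ splits, $V_0\oplus\bar V_0$ is also $\na^g$-parallel, and $g$ and $J$ are local products. The factor $V_0$ is strict and the other one is special.
\end{proof}

\section{The differential Bianchi identity for special $\AK_3$-manifolds}
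In this section $M$ is special. Then $\tau(V,V)=0$, the leaves of $V$ are K\"ahler, and $T$ is determined by the forms $S_x$. These have no common kernel in $V$. Put
$$K=\{y\in H:S_y=0\}=\{X:\tau(X,\cdot)=0\},\qquad L=H\ominus K .$$

\begin{lemma}\label{eta}
The form $S_{\eta_x^*u}(v,w)$ is symmetric in $u,v,w$, and
\begin{equation}\label{E1}
S_z(\eta(x,y),v)=S_x(\eta(z,y),v).
\end{equation}
In particular, $\eta(K,\cdot)=0$.
\end{lemma}
\begin{proof}
We have $0=(\na_{\bar x}T)(u,v,w)=S_{\eta_x^*w}(u,v)-S_{\eta_x^*v}(u,w)$. Next, (\ref{B0}) and (\ref{vT}) give $(\na_xT)(y,v,z)=(\na_zT)(y,v,x)$, which is (\ref{E1}). For $x\in K$, it puts $\eta(x,y)$ in the kernel of every $S_z$.
\end{proof}

The following result extends to all dimensions the main step of \cite{AAD2}. For the class $\AK_2$ it was obtained in \cite{Na2}.

\begin{prop}\label{flat}
On a special $\AK_3$-manifold, $R(v,\bar w)=0$ for all $v,w\in V$.
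\end{prop}
\begin{proof}
{\it Step 1: the curvature of a leaf is diagonal.} By (\ref{B2}),
$$R(v,\tau(w,x))=R(w,\tau(v,x)).$$
Let $C=R(a,\bar b)|_V$ with $a,b\in V$. The pair symmetry of the curvature of a leaf turns this identity into $S_x(Cv,w)=S_x(v,Cw)$. Since $R(a,\bar b)\cdot T=0$, the form $S_x(C\cdot,\cdot)$ is again of the type $S_y$. For a second such endomorphism $C'$, therefore,
$$S_x(CC'v,w)=S_x(Cv,C'w)=S_x(C'Cv,w).$$
So these endomorphisms commute. Their set is closed under adjoints, so they are diagonal in a unitary basis $e_i$. By the symmetries of K\"ahler curvature,
$$R(a,\bar b)|_V=\sum_i\kappa_i\ip a{e_i}\ip{e_i}b\,\Pi_i ,$$
where $\kappa_i\in\mathbb R$ and $\Pi_i$ is the orthogonal projection onto $\mathbb Ce_i$.

\vspace{0.1cm}
{\it Step 2: two adapted vector fields.} Suppose that $\kappa=\kappa_1\ne0$ at some point. Nearby, $e=e_1$ can be chosen smoothly, as an eigenvector of $R(a,\bar a)$ for a simple non-zero eigenvalue, with $a$ generic. Put $V'=V\ominus\mathbb Ce$, $\alpha=\ip\cdot e$ and $\rho=R(e,\bar e)$. Since $\Pi_1$ is symmetric for every $S_y$, we have $S_y(e,V')=0$. Hence
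$$S_y(e,e)=s\,\beta(y),\qquad \beta=\ip\cdot x,$$
for a unit section $x$ of $H$ and a function $s\ne0$. From $\rho\cdot T=0$ we get $S_{\rho y}=-2\kappa s\,\beta(y)\,\alpha\otimes\alpha$. As $\rho$ is self-adjoint, it follows that $\rho x=-2\kappa x$, and then that $S_x=s\,\alpha\otimes\alpha$. Thus
$$T=s\,\alpha\otimes(\alpha\wedge\beta)+T',$$
where $T'$ vanishes whenever one argument is $e$ or $x$.

Let $v\in V'$ and $z\in H\ominus\mathbb Cx$. For every direction $\xi$,
$$(\na_\xi T)(e,v,z)=-S_z((\na_\xi e)_{V'},v),$$
and these $S_z$ have no common kernel in $V'$. So $(\na_\xi e)_{V'}=0$ for $\xi\in\bar E\oplus V$. The same holds for $\xi=x$, because by (\ref{B0})
$$(\na_xT)(e,v,z)=-(\na_zT)(e,x,v)=-s\,\alpha(\na_zv)=s\ip v{\na_{\bar z}e}=0 .$$
In particular $\mathbb Ce$ is parallel along the leaves, and by (\ref{vT}) so is $\mathbb Cx$.

Relation (\ref{E1}) with $v=e$ shows that $\ip{\eta(z,y)}e=\beta(z)\ip{\eta(x,y)}e$ for all $y,z\in H$. Put $\lambda=\ip{\eta(x,x)}e$. Lemma \ref{curv}(c) gives
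$$-2\kappa\,\beta(y)=\ip{\rho y}x=-\bar\lambda\,\ip{\eta(x,y)}e .$$
Therefore $|\lambda|^2=2\kappa\ne0$, $\ip{\eta(z,y)}e=\lambda\,\beta(z)\beta(y)$ and $\eta_x^*e=\bar\lambda x$. Since $\tau(e,x)=s\bar e$, we obtain
\begin{equation}\label{br}
\begin{gathered}
{[e,\bar x]}\equiv\bar\lambda x\pmod{e,\bar x},\qquad [e,x]\equiv-s\bar e\pmod{e,x},\\
{[e,\bar e]}\equiv0\pmod{e,\bar e}.
\end{gathered}
\end{equation}

\vspace{0.1cm}
{\it Step 3: a contradiction.} Consider the imaginary 1-forms $\psi=\ip{\na e}e$ and $\chi=\ip{\na x}x$. Both lines are parallel along $e$ and $\bar e$, so
$$d\psi(e,\xi)=\ip{R(e,\xi)e}e,\qquad d\chi(e,\xi)=\ip{R(e,\xi)x}x .$$
By (\ref{B1}), $R(x,\bar e)e=\rho x$ is orthogonal to $e$. Consequently
\begin{equation}\label{dpsi}
d\psi(e,\bar e)=\kappa,\qquad d\psi(e,x)=d\psi(e,\bar x)=0 .
\end{equation}
Define
$$\mu=\frac{ds}s-2\psi-\chi,\qquad \nu=\frac{d\lambda}\lambda+\psi-2\chi .$$
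Since $s\,\mu(\xi)=(\na_\xi T)(e,e,x)$, the form $\mu$ vanishes on $\bar E$ and on $V$. Expanding the definition of curvature gives $0=\ip{R(e,x)x}e=\lambda\,\nu(e)$. Parts (a) and (b) of Lemma \ref{curv} give
$$\overline{d\chi(e,\bar x)}=\ip{R(x,\bar e)x}x=\ip{R(x,\bar x)x}e=-\lambda\,\nu(\bar x).$$
On the other hand, by (\ref{br}) and (\ref{dpsi}),
$$d\chi(e,\bar x)=-d\mu(e,\bar x)=\mu([e,\bar x])=\bar\lambda\,\mu(x).$$
Hence $\nu(\bar x)=-\overline{\mu(x)}$. The 1-form $\zeta=\nu+\bar\mu-\mu$ therefore satisfies
$$\zeta(e)=\zeta(\bar x)=0,\qquad d\zeta=5\,d\psi .$$
Evaluate the last equation on three pairs, using (\ref{br}) and (\ref{dpsi}). The pair $(e,\bar x)$ gives $\zeta(x)=0$. The pair $(e,x)$ then gives $\zeta(\bar e)=0$. Finally the pair $(e,\bar e)$ gives $5\kappa=0$, a contradiction. So the leaves are flat.

\vspace{0.1cm}
{\it Step 4: the action on $H$.} Now $R(v,\bar w)\cdot T=0$ implies $R(v,\bar w)H\subset K$. But $R(v,\bar w)H\perp K$ by Lemma \ref{curv}(c), since $\eta_x^*=0$ for $x\in K$. Thus $R(v,\bar w)=0$.
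\end{proof}

\begin{prop}\label{etaK}
On a special $\AK_3$-manifold, $\eta_x^*V\subset K$ for all $x\in H$. Thus $\eta$ is a section of $L^*\otimes K^*\otimes V$.
\end{prop}
\begin{proof}
By Proposition \ref{flat} and Lemma \ref{curv}(c), $\eta(\eta_x^*u,\cdot)=0$. Then (\ref{E1}) gives $S_{\eta_x^*u}(\eta(z,y),\cdot)=0$. So the symmetric trilinear form $S_{\eta_x^*u}(v,w)$ vanishes when one argument is a value of $\eta$. It also vanishes when $u$ is orthogonal to all values of $\eta$, since then $\eta_x^*u=0$. Hence it is zero.
\end{proof}

\section{The classification of special $\AK_3$-manifolds}
We begin with a computation that will be used in both directions. From now on $z$ denotes a point of $\cV$, and $\xi^\alpha=\ip z{\eta_\alpha}$. The $\xi^\alpha$ are horizontal forms of type $(0,1)$.

\begin{lemma}\label{comp}
Let $B,\cV,S$ be as in the Introduction. Let $p:Q\to B$ be a submersion with complex fibres, and let $\varphi^\alpha$ be 1-forms restricting to a $(1,0)$-coframe of the fibres. Suppose that $A$ satisfies (M1) and (M2), and define $\theta,\vartheta^\alpha,J$ as in (\ref{model}). Then
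\begin{gather}
d^\na\theta=\vartheta^\alpha\wedge\eta_\alpha-\bar S\wedge\bar\theta,\label{str}\\
d\big(\Omega(z,\tfrac12Dz+A)\big)=i\big(\theta^a\wedge\bar\theta^a+\vartheta^\alpha\wedge\bar\vartheta^\alpha-\varphi^\alpha\wedge\bar\varphi^\alpha-A^a\wedge\bar A^a\big).\label{coup}
\end{gather}
Moreover, the forms $(d\vartheta^\alpha)^{0,2}$ are horizontal over $B$ if and only if (M3) holds.
\end{lemma}
\begin{proof}
We have $d^D\theta=F^Dz+d^DA=\eta_\alpha\wedge\xi^\alpha+\varphi^\alpha\wedge\eta_\alpha$, which is (\ref{str}). Since $D\Omega=0$, the left side of (\ref{coup}) equals
$$i\theta^a\wedge\bar\theta^a-iA^a\wedge\bar A^a+\Omega(z,\tfrac12F^Dz+d^DA).$$
The last term is $i(\xi^\alpha\wedge\bar\xi^\alpha-\xi^\alpha\wedge\bar\varphi^\alpha-\varphi^\alpha\wedge\bar\xi^\alpha)$, and (\ref{coup}) follows.

To find the $(0,2)$-part of $d\vartheta^\alpha=d\varphi^\alpha-d\xi^\alpha$, substitute $\varphi=\vartheta+\xi$ and $\na z=\theta-A-\bar S\bar z$. No $\bar\theta$ occurs. No $\bar\vartheta\wedge\bar\vartheta$ occurs either, because the fibres are complex. If $\bar\varphi^\gamma\wedge c^\alpha_\gamma$ collects the terms of $d\varphi^\alpha$ in $\bar\varphi^\gamma\wedge d\bar b^j$, then modulo horizontal forms
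$$(d\vartheta^\alpha)^{0,2}\equiv\bar\vartheta^\gamma\wedge\big(c^\alpha_\gamma-\bar e_\gamma(\xi^\alpha)-d\varphi^\alpha(e_\beta,\bar e_\gamma)\,\xi^\beta\big).$$
The first term is independent of $z$. The other two are linear in $z$ and form, up to sign, the fibrewise $\bar\partial$ of $\xi^\alpha e_\alpha$. So the whole expression vanishes exactly when (M3) holds.
\end{proof}

\begin{prop}\label{construct}
Each $M(Q,\cV,S,A)$ is a special $\AK_3$-manifold, with
\begin{equation}\label{Tmodel}
T=\theta^a\otimes(\theta^c\wedge S_{ac}).
\end{equation}
\end{prop}
\begin{proof}
The form $\omega$ is closed. By (\ref{coup}),
$$\omega=i\theta^a\wedge\bar\theta^a+i\vartheta^\alpha\wedge\bar\vartheta^\alpha+\omega_h ,$$
so $\omega$ is compatible with $J$ by (M4), and the three summands give an orthogonal splitting of $E$.

We read off $T$ from (\ref{dgamma}). As the $db^j$ are closed, $T(X,\cdot,\cdot)=0$ for $X$ in the third summand. For $X$ in the second, Lemma \ref{comp} shows that $T(X,Y,Z)$ depends only on the components of $Y,Z$ in the third summand. It then vanishes by (\ref{cyc}). For $X$ in the first summand we use (\ref{str}), and (\ref{Tmodel}) follows.

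Neither $d^\na\theta$ nor $d^\na S$ has a $(1,1)$-part. By (\ref{dgamma}), the bundle-valued forms $\theta$ and $S$ are parallel in all $(0,1)$-directions. Hence so is $T$, which is $(G_3)$. Finally, $V$ lies in the first summand, on which $\tau$ vanishes.
\end{proof}

\begin{prop}\label{converse}
Let $M$ be a special $\AK_3$-manifold. Near any point where $V$ and $K$ have locally constant rank, $M$ is isomorphic to an open subset of some $M(Q,\cV,S,A)$, in which $\cV$ corresponds to $V$ and $\eta_\alpha=\eta(\cdot,e_\alpha)$ for a unitary frame $e_\alpha$ of $K$.
\end{prop}
\begin{proof}
We shrink $M$ whenever necessary.

\vspace{0.1cm}
{\it Step 1: the base $B$.} We claim that $\mathcal D=V\oplus K\oplus\bar E$ is involutive. First, $[\bar X,\bar Y]^{1,0}\in V$. Next, $\na_{\bar X}$ preserves $K$ by (\ref{G3}), and it maps $V$ to $V\oplus K$ by Proposition \ref{etaK}. Also $\na_X$ preserves $V$, and $\na_v$ preserves $K$. Finally, for $y,y'\in K$ we have $\eta(y,y')=\eta(y',y)=0$, and (\ref{B0}) gives $\tau(\na_yy'-\na_{y'}y,w)=0$. So $[y,y']^{1,0}\in K$, and the claim holds.

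Since $\mathcal D+\bar{\mathcal D}=TM\otimes\mathbb C$, Nirenberg's complex Frobenius theorem \cite{Ni} shows that the annihilator of $\mathcal D$ is locally spanned by the differentials of complex functions $b^j$. They define a holomorphic submersion $\pi:M\to B$ with vertical bundle $V\oplus K$. Its fibres are K\"ahler, since $\tau$ vanishes on $V\oplus K$.

\vspace{0.1cm}
{\it Step 2: the bundle $\cV$ and the form $S$.} Give $V$ the connection $\hat\na$ induced by projection. Its curvature $F$ has type $(1,1)$, and
$$F(X,\bar Y)v=(R(X,\bar Y)v)_V+\eta(X,\eta_Y^*v).$$
Suppose that $X$ is vertical, so that the last term is zero. If $X\in K$, then $R(X,\bar Y)v=R(v,\bar Y)X$ by (\ref{B1}). This has no $V$-component, by Lemma \ref{curv}(c) and Propositions \ref{flat} and \ref{etaK}. If $X=w\in V$, then $R(Y,\bar w)v=R(v,\bar w)Y=0$ for all $v$, and taking adjoints gives $(R(w,\bar Y)v)_V=0$.

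So $F$ is horizontal, and $(V,\hat\na)$ is the pull-back of a Hermitian bundle $\cV\to B$ with a unitary connection of curvature type $(1,1)$. This is the Chern connection of a holomorphic structure on $\cV$, and we denote it by $\na$.

Define the horizontal $(1,0)$-form $S$ by $S(X)(v,w)=T(v,w,X)$. The $H$-components of the derivatives of sections of $V$ lie in $K$. Hence the covariant derivative of $S$ in a direction $\xi$ is $(\na_\xi T)(v,w,X)$. By (\ref{G3}), (\ref{B0}), (\ref{vT}) and $S|_V=0$, we get $d^\na S=0$. Being horizontal and closed, $S$ descends to $B$.

\vspace{0.1cm}
{\it Step 3: the manifold $Q$ and the form $A$.} By Proposition \ref{flat}, $K$ has a unitary frame $e_\alpha$ which is parallel along the leaves of $V$. Put $\vartheta^\alpha=\ip\cdot{e_\alpha}$ and $\eta_\alpha=\eta(\cdot,e_\alpha)$, and let $\theta$ be the projection onto $V$. For $X,Y\in E$ we have $d^\na\theta(X,Y)=\eta(Y,X_H)-\eta(X,Y_H)$. The other components of $d^\na\theta$ are given by (\ref{dgamma}). Using Proposition \ref{etaK}, we find
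$$d^D\theta=\vartheta^\alpha\wedge\eta_\alpha .$$
The right side restricts to zero on the fibres of $\pi$. So there is a section $z$ of $\pi^*\cV$ such that $A=\theta-Dz$ is horizontal, and
\begin{equation}\label{dA}
d^DA+F^Dz=\vartheta^\alpha\wedge\eta_\alpha .
\end{equation}
Let $Q$ be the local space of leaves of $V$, with its projection $p$ to $B$. The section $z$ identifies $M$ with an open subset of $p^*\cV$. By (\ref{dA}), $d^DA$ annihilates $V\oplus\bar V$, so $A$ descends to $Q$.

Let $v$ be the pull-back of a section of $\cV$. Both $v$ and $e_\alpha$ are parallel along each other and along each other's conjugates, and $\tau(v,e_\alpha)=0$. So $e_\alpha$ commutes with $v$ and $\bar v$. Therefore $\eta_\alpha=\iota_{e_\alpha}d^DA$ descends to $Q$. Furthermore,
$$\iota_vd\vartheta^\alpha=\vartheta^\alpha(\na v)=-\ip v{\eta_\alpha},\qquad \iota_{\bar v}d\vartheta^\alpha=0 .$$
Hence $\varphi^\alpha=\vartheta^\alpha+\ip z{\eta_\alpha}$ descends to $Q$ as well. Each fibre of $p$ is identified with a level set of $z$ in a fibre of $\pi$. This level set is a complex submanifold, with unitary coframe $\varphi^\alpha$.

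\vspace{0.1cm}
{\it Step 4: the equations.} Now (\ref{dA}) reads
$$d^DA+F^Dz=\varphi^\alpha\wedge\eta_\alpha+\eta_\alpha\wedge\ip z{\eta_\alpha}.$$
Comparing the terms of degree $0$ and $1$ in $z$ gives (M1) and (M2). Since $\tau(\bar E,\bar E)\subset V$, we have $(d\vartheta^\alpha)^{0,2}=0$, and Lemma \ref{comp} gives (M3).

Let $\omega_h$ be the component of $\omega$ along $L$. By (\ref{coup}), the closed form
$$\sigma=\omega-d\big(\Omega(z,\tfrac12Dz+A)\big)=i\varphi^\alpha\wedge\bar\varphi^\alpha+\omega_h+iA^a\wedge\bar A^a$$
annihilates $V\oplus\bar V$, so it descends to $Q$. It is K\"ahler on the fibres of $p$ and satisfies (M4). By construction, $\omega$ and $J$ are given by (\ref{model}).
\end{proof}

\noindent
{\it Proof of Theorem \ref{main}:} Combine Propositions \ref{split}, \ref{construct} and \ref{converse}. $\Box$

\vspace{0.2cm}
\noindent
The models with $\eta=0$ are the direct analogues of those in \cite{AAD2}.

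\begin{cor}\label{siegel}
In the situation of Proposition \ref{converse}, the K\"ahler nullity is integrable if and only if $\eta=0$. In that case $M$ is locally $Q\times\mathbb R^{2k}$, where $(Q,\sigma)$ is K\"ahler and $k={\rm rank}\,V$. In coordinates $r,t\in\mathbb R^k$ we have $\omega=\sigma+dt_a\wedge dr_a$. The $(1,0)$-forms are spanned by those of $Q$ and the components of $dr+\bar f\,dt$, where $f$ is a holomorphic map from $Q$ to the Siegel upper half-space of degree $k$.
\end{cor}
\begin{proof}
The nullity is the kernel of $\theta$, so the first statement follows from (\ref{str}). If $\eta=0$, then $D$ is flat and $A$ is a $D$-closed form on $B$. After changing $z$ by a section over $B$, we may assume that $A=0$. Then $\sigma$ is a positive $(1,1)$-form and $(d\varphi^\alpha)^{0,2}=0$, so $Q$ is K\"ahler.

In $D$-parallel symplectic coordinates, the complex structure of $\cV$ has $(1,0)$-forms $dr+\bar f\,dt$, for a smooth map $f$ to the Siegel space. By (\ref{str}), their differentials modulo $\theta$ have type $(0,2)$. This says that $d\bar f$ has type $(0,1)$.
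\end{proof}

\noindent
If $n=2$ and $M$ is not K\"ahler, then $K=0$ and so $\eta=0$. Thus Corollary \ref{siegel} contains the local classification of \cite{AAD2}.

\section{$\AK_3$-manifolds with non-integrable K\"ahler nullity}
We first describe a family in dimension six, with complex coordinates $b,y,w$. Choose a smooth function $h(b)>0$ such that
$$q=-(\log h)_{b\bar b}-h^{-2}>0,$$
and put $m=h/q$. Choose a smooth function $P(b,y)$, holomorphic in $y$, such that $\Phi=m|y|^2+P+\bar P$ satisfies
$$\varrho=\Phi_{b\bar b}-m^{-1}|\Phi_{b\bar y}|^2-h|y|^2>0 .$$
Such choices exist near the origin: take $h=2e^{-|b|^2}$ and let $P$ be a large multiple of $|b|^2$. Define
\begin{equation}\label{six}
\begin{gathered}
\theta=dw+\big((\log h)_b\,w+y\big)\,db+h^{-1}\bar w\,d\bar b,\\
\vartheta=dy+m^{-1}\Phi_{b\bar y}\,db-q\,w\,d\bar b,\\
\omega=i\big(h\,\theta\wedge\bar\theta+m\,\vartheta\wedge\bar\vartheta+\varrho\,db\wedge d\bar b\big),
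\end{gathered}
\end{equation}
and let $\theta,\vartheta,db$ span the $(1,0)$-forms.

\begin{theorem}\label{dim6}
The structures (\ref{six}) are of class $\AK_3$, and their K\"ahler nullity is a non-integrable distribution of real rank $4$. Near each point of a dense open set, any 6-dimensional $\AK_3$-manifold is strict with parallel torsion, or is given by Corollary \ref{siegel} with $k\le2$, or is given by (\ref{six}).
\end{theorem}
\begin{proof}
A non-trivial strict factor has complex dimension at least 3, since $\tau(\bar E,\bar E)$ spans its tangent space. So we may assume that $M$ is special and $\eta\ne0$. Then $V$, $K$ and $L$ all have rank one.

Choose a holomorphic frame $\varepsilon$ of $\cV$ with $S(\varepsilon,\varepsilon)=db$, and write $h=|\varepsilon|^2$ and $z=w\varepsilon$. Then
$$Dz=\big(dw+(\log h)_b\,w\,db+h^{-1}\bar w\,d\bar b\big)\varepsilon,\qquad F^D=q\,db\wedge d\bar b .$$
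Write $A=(y\,db+c\,d\bar b)\varepsilon$. By (M1), $c$ is a function on $B$. The determined elliptic equation $(w_0)_{\bar b}+h^{-1}\bar w_0=c$ is locally solvable. Replacing $z$ by $z+w_0\varepsilon$ in the proof of Proposition \ref{converse}, we may assume that $c=0$.

As $B$ is a curve, (M3) and (M4) make $(Q,\sigma)$ a K\"ahler surface. Now $d^DA=(dy\wedge db)\varepsilon$, so (M1) says that $y$ is holomorphic on $Q$. Since $\eta\ne0$, the pair $(b,y)$ is a system of holomorphic coordinates. Write $\sigma=i\partial\bar\partial\Phi$. Then (M2) becomes $q\,\Phi_{y\bar y}=h$. So $q>0$, and $\Phi-m|y|^2$ is harmonic in $y$, hence of the form $P+\bar P$. The vector fields in (M3) are fibrewise constant multiples of $\partial_y$, so they are holomorphic. Condition (M4) is $\varrho>0$, and (\ref{model}) becomes (\ref{six}).

Conversely, any admissible $h$ and $P$ give data satisfying (M1)--(M4), so Proposition \ref{construct} applies. The nullity is the kernel of $\theta$, and $d\theta\equiv\vartheta\wedge db$ modulo $\theta,\bar\theta$.
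\end{proof}

The compact examples come from Picard's family of abelian threefolds. They are models in which $A=0$ but $S$ has a kernel, so that $V$ is smaller than $\cV$.

\vspace{0.2cm}
\noindent
{\it Proof of Theorem \ref{nullity}:} Dimension 6 is covered by Theorem \ref{dim6}. By taking products with complex projective spaces, it suffices to construct a compact example of dimension 8.

Let $h_0$ be the standard Hermitian form of signature $(2,1)$ on $\mathbb C^3$, and let $\mathbb B$ be the ball of negative lines. Let $\Gamma$ be a torsion-free subgroup of finite index in $SU(2,1;\mathbb Z[i])$. By \cite{BB}, $\Gamma\backslash\mathbb B$ is the complement of finitely many points in a normal projective surface. Generic hyperplane sections therefore give uncountably many smooth compact curves in $\Gamma\backslash\mathbb B$. Only countably many of them can be totally geodesic, since such a curve is determined by a hyperbolic element of $\Gamma$ whose axis it contains. Let $B$ be a connected one which is not totally geodesic. Give it the complex structure opposite to the induced one, and any K\"ahler form $\sigma$.

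Let $\cV\to B$ be the flat bundle with fibre $\mathbb C^3$ associated to $\Gamma$, with flat connection $D$. Over a negative line $\ell$, give $\cV$ the complex structure equal to $i$ on $\ell^\perp$ and to $-i$ on $\ell$. Give it the Hermitian metric equal to $h_0$ on $\ell^\perp$ and to $-\bar h_0$ on $\ell$. Then $\Omega=-2\,{\rm Im}\,h_0$ is $D$-parallel.

The diagonal part $\na$ of $D$ is unitary. The off-diagonal part is antilinear and preserves $\Omega$, so it has the form $\bar S\bar z$ with $S$ symmetric. Its block $\ell\to\ell^\perp$ is the differential of the inclusion of $B$. By our choice of complex structure on $B$, the form $S$ has type $(1,0)$. Flatness of $D$ gives $d^\na S=0$ and $F^D=0$. So (M1)--(M4) hold with $Q=B$ and $A=0$. Translations by the parallel lattice $\mathbb Z[i]^3$ preserve $\theta=Dz$, and hence preserve $\omega$ and $J$. The quotient is a compact 8-dimensional $\AK_3$-manifold.

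Let $\Pi\subset\mathbb C^3$ be the plane spanned by $\ell$ and its first derivative along $B$. The kernel of $S$ is the line bundle $\mathcal K=\Pi^\perp$. By (\ref{Tmodel}), the nullity is the kernel of the component $\theta'$ of $\theta$ orthogonal to $\mathcal K$, so it has constant rank. By (\ref{str}),
$$d\theta'\equiv-{\rm II}\wedge\theta_{\mathcal K}\pmod{\theta',\bar\theta'},$$
where ${\rm II}$ is the second fundamental form of $\mathcal K$ for $\na$, a 1-form on $B$. If the nullity were integrable, $\mathcal K$ would be $\na$-parallel. As $D=\na$ on $\mathcal K$, the plane $\Pi$ would then be constant and $B$ would be totally geodesic. This contradicts the choice of $B$. $\Box$

\end{document}
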